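\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\A{{\cal A}}
\def\C{{\cal C}}
\def\ot{\otimes}

\begin{document}

\begin{center}
Trees, Spheres and the Quantum Symmetric Spaces\\ of the $Z_N$ Baxter Models
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{ABSTRACT}
\begin{quote}
We construct a two-parameter family of quantum symmetric spaces whose zonal
spherical functions are the $A_1$ Macdonald polynomials. The spaces themselves,
with their algebras and all their planar correlation functions, become the
$p$-adic hyperbolic planes at $q=0$ and the real spheres at $q=1$. A sum over
horocycles yields the Jost function of the $Z_\infty$ Baxter model. Conversely,
three-point homogeneity forces these spherical functions, and so excludes the
Jost function at finite $N$ unless $q=0$ or $q=t$.
\end{quote}
\bigskip

The Macdonald polynomials of root system $A_1$ [1] depend on two parameters $q$
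and $t$, and contain as limits the zonal spherical functions (zsf's) of both real
and $p$-adic symmetric spaces. Freund and Zabrodin [2], [3] recognized their
Harish-Chandra $c$-function in the scattering of two first level excitations of
the $Z_N$ Baxter model at $N=\infty$. They took this as the signature of a
two-parameter family of quantum symmetric spaces, which they could see only
through the zsf's. They asked for the discrete space that becomes a tree in one
limit and a sphere in another, for a derivation of the $c$-function from the
space, and why $N$ had to be infinite. Here we construct such a space, derive
its $c$-function, and determine exactly which Baxter models belong to a space of
this kind.

Later work [4]--[7] has produced quantum symmetric spaces on the curves
$t=q^{m/2}$, with $m$ a positive integer in the present case. These curves reach
$q=0$ only at $t=0$, so no tree lies on them. For general $t$ the polynomials
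arise from vector-valued characters [8] and from double affine Hecke algebras
[9]. Spheres of non-integer dimension make sense at $q=1$ [10]. We know of no
earlier family of spaces containing both the trees and the spheres. Ours comes
from the skein theory of Kauffman, Birman, Wenzl and Murakami [11], [12],
normalized so as to survive at $q=0$. Three known results will be quoted: a
lemma of Steinitz, the independence of tangles in Kauffman's theory, and Rogers'
formulae for the polynomials. The rest is proved.

It helps to see first what a tree and a sphere have in common. By a {\em
network} $G$ we mean a connected planar graph, drawn on the Riemann sphere, with
a length $n_e=0,1,2,\dots$ on each edge. Loops and multiple edges are allowed.
The $p$-adic hyperbolic plane $H_p$ is the tree with $p+1$ edges at each vertex.
Let $Z(G)$ count the ways of placing the vertices of $G$ on $H_p$, one of them
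pinned, so that the ends of each edge $e$ are at distance $n_e$. For the sphere
$S^D$ attach instead a point $x_F\in S^D$ to each {\em face} $F$, and put
$$
Z(G)=\int\prod_F dx_F\ \prod_e K_{n_e}(x_F,x_{F'}) . \eqno(1)
$$
Here $F,F'$ are the faces on the two sides of $e$, the measure has total mass
one, and $K_n(x,y)=\sum Y(x)\overline{Y(y)}$, summed over orthonormal harmonics
of degree $n$. For a square with unit sides both prescriptions give
$\delta(\delta+(\delta-1)c_2)$. On the tree $\delta=p+1$ and $c_2=1$, while on
the sphere $\delta=D+1$ and $c_2=2\delta/(\delta+2)$.

In both cases, as will follow from our construction, $Z$ equals 1 on a single
point and obeys three rules.
\begin{itemize}
\item[(R1)] An edge of length 0 with distinct ends may be contracted. A loop of
positive length makes $Z$ vanish. If two edges bound a two-sided face, $Z$
vanishes unless their lengths agree, and then one of them may be erased.
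\item[(R2)] If an edge separates two different faces, summing $Z$ over its
length erases it. The sum has finitely many nonzero terms.
\item[(R3)] Let $v$ be a vertex without loops, of degree one, or of degree two
on a triangular face, or of degree three on three triangular faces. Then
$Z(G)=s\,Z(G-v)$, where $s$ depends only on the lengths of the edges at $v$ and
of the sides of these triangles.
\end{itemize}
The last rule is three-point homogeneity: the number of points at given
distances from up to three points depends only on the mutual distances of the
latter. We call any such $Z$ a {\em planar space}. We write $h(n)$ for its value
on a single edge, and $\Delta(a,b,c)$ for its value on a triangle.

Our spaces will be labelled by the points of the region
$$
-1<q\le1,\qquad \ell>0,\qquad t=1-(1-q)\ell>0 . \eqno(2)
$$
For $q<1$ this just says $0<t<1$. At $q=1$ the parameter $\ell$ is the limiting
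value of $\log t/\log q$. Set
$$
[n]=1+q+\dots+q^{n-1},\qquad d_n=[n]+\ell q^n=\frac{1-tq^n}{1-q}, \eqno(3a)
$$
$$
\delta=\frac{(1+t)d_1}{t},\qquad c_n=\frac{[n]d_1}{d_n},\qquad
b_n=\delta-c_n=\frac{d_1}{t}\,\frac{1-t^2q^n}{1-tq^n}, \eqno(3b)
$$
quotients being read as limits at $q=1$. Apart from $[0]=c_0=0$, these numbers
are positive. We shall repeatedly use $d_{n+1}=1+qd_n$ and
$$
\delta+q(1+t)[n]=\frac{1+t}{t}\,d_{n+1},\qquad
\frac1t-q+q(1-q)[n]=\frac{1-q}{t}\,d_{n+1}. \eqno(4)
$$

We begin with the symmetry, which we describe by its tensor category $\C$. The
objects are the powers $V^{\ot m}$ of a strand $V$. The morphisms are linear
combinations of diagrams of curves in a rectangle, up to isotopy, with one pair
of opposite corners dotted at each crossing. Let $\sigma$ be the crossing dotted
at top and bottom and $\tau$ its quarter turn. Let $\cup$ and $\cap$ be the cup
and cap, and $e=\cup\cap$. In any position and any rotation we impose
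$$
\begin{array}{c}
\cap\cup=\delta,\qquad \sigma\cup=t^{-1}\cup,\qquad \tau\cup=tq\,\cup,\qquad
\sigma\tau=q,\\[3pt]
\tau-\sigma=(1-q)(1-e),\qquad \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2 ,
\end{array}\eqno(5)
$$
where a subscript $i$ means action on strands $i,i+1$. These relations are
invariant under reflections and make sense over the ring
${\bf Z}[q,\ell,t^{-1}]$. Note that $q$ is never inverted. Isotopy gives the
sliding rule $\cap_2\sigma_1=\cap_1\tau_2$ and its reflections. Together with
(5) this yields
$$
\begin{array}{c}
(\sigma-q)(\sigma+1)=(1-q)t^{-1}e,\qquad e_2\sigma_1e_2=tq\,e_2,\qquad
e_2\sigma_1\sigma_2=q\,e_2e_1,\\[3pt]
\sigma_2\sigma_1e_2=q\,e_1e_2,\qquad \sigma_2e_1e_2=\tau_1e_2,\qquad
e_1\sigma_2=e_1e_2\tau_1 .
\end{array}\eqno(6)
$$

Call a diagram {\em reduced} if no curve is closed, no curve crosses itself, and
no two curves cross twice. The first point is that $\C$ neither collapses nor
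grows anywhere in (2).

\medskip\noindent
(A) {\em Choose one reduced diagram for each pairing of the end points. These
diagrams form a basis of the morphisms over ${\bf Z}[q,\ell,t^{-1}]$, and hence
at every point of (2).}
\medskip

We use Steinitz's lemma [13], [14], much as in [15]. A triangle move flips a
triangular face. The lemma says that a diagram which is not reduced can be
brought by triangle moves to one containing an empty circle or an empty face
with one or two corners. It also says that two reduced diagrams with the same
pairing differ by triangle moves. Now work modulo diagrams with fewer crossings.
The fifth relation in (5) lets us move the dots at will, so the sixth permits
every triangle move. The first four remove empty circles and faces with one or
two corners. Induction on the number of crossings, and then of circles, shows
that the chosen diagrams span.

For independence, put $\sigma=q^{1/2}g$ and $\tau=q^{1/2}g^{-1}$ over the field
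${\bf Q}(q^{1/2},t)$. The relations (5) then hold among tangles modulo regular
isotopy and Kauffman's relations
$g-g^{-1}=(q^{1/2}-q^{-1/2})(1-e)$, $g\cup=t^{-1}q^{-1/2}\cup$. There, tangles
without closed components and with distinct pairings are linearly independent
([16], Theorem 4.2 and its corollary). This proves (A).

In particular a closed diagram is a number. A diagram with two ends is a multiple
of the strand, so its left and right closures agree. Closed diagrams may
therefore be drawn on the Riemann sphere.

Next come the harmonics. Let $f_0,f_1$ be identities, and define $f_n$ on $n$
strands by
$$
f_{n+1}=\frac{f_nR_nf_n}{[n+1]},\qquad R_n=1+[n]\sigma_n-\lambda_ne_n,\qquad
\lambda_n=\frac{[n]}{d_n}. \eqno(7)
$$
For $q\ne0$ these are the known symmetrizers [17]. We give a proof valid on all
of (2).

\medskip\noindent
(B) {\em For $i<n$ one has $\sigma_if_n=f_n\sigma_i=qf_n$ and
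$e_if_n=f_ne_i=0$.}
\medskip

Each $f_n$ is a polynomial in the $\sigma_i,e_i$ which takes the value 1 at
$\sigma_i=q$, $e_i=0$. Assume (B) up to $n$. Then $u=f_n$ absorbs $f_{n-1}$, and
$f_{n-1}$ commutes with $\sigma_n$ and $e_n$. Hence $f_{n+1}$ is a multiple of
$f_{n-1}w$, with $w=R_{n-1}R_nu$. By reflection it suffices to show that $e_n$
and $\sigma_n-q$ annihilate $w$. Abbreviate the subscripts $n-1,n$ of
$\sigma,\tau,e$ to $1,2$. We have $\sigma_1u=qu$, $e_1u=0$, $\tau_1u=u$, and so
$e_1\sigma_2u=e_1e_2u$. Also $\lambda_{n-1}([n]-\lambda_n)=q[n-1]\lambda_n$.
Expanding,
$$
w=[n]\big(1+\sigma_2+[n-1]\sigma_1\sigma_2\big)u
-\lambda_n\big(1+[n-1](\sigma_1+qe_1)\big)e_2u . \eqno(8)
$$
For $n=1$ the terms containing $[n-1]$ are absent. The braid relation gives
$(\sigma_2-q)\sigma_1\sigma_2u=0$, and (6) gives
$(\sigma_2-q)(\sigma_1+qe_1)e_2=q(1-q)e_2$. Thus
\begin{align*}
e_2w&=\Big([n]\frac{1+t}{t}-\lambda_n\big(\delta+q(1+t)[n-1]\big)\Big)e_2u,\\
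(\sigma_2-q)w&=\Big([n]\frac{1-q}{t}
-\lambda_n\big(t^{-1}-q+q(1-q)[n-1]\big)\Big)e_2u .
\end{align*}
Both vanish by (4), which proves (B).

So $f_n$ is a projector. It equals its own half turn $f_n'$, since
$f_n=f_nf_n'=f_n'$. We adjoin its image $V_n$ to $\C$, along with direct sums.
Closing the last strand of $f_{n+1}$ gives $f_n$ times
$(\delta+tq[n]-\lambda_n)/[n+1]=b_n/c_{n+1}$. The dimension of $V_n$ is
therefore
$$
\dim V_n=\frac{b_0b_1\cdots b_{n-1}}{\gamma_n}>0,\qquad
\gamma_n=c_1c_2\cdots c_n . \eqno(9)
$$

\medskip\noindent
(C) {\em The space ${\rm Hom}(V_a\ot V_b\ot V_c,1)$ is at most one-dimensional.
It vanishes unless $a+b+c$ is even and $a,b,c$ obey the triangle inequalities.
In particular the $V_n$ have only scalar endomorphisms, and there are no nonzero
morphisms between different $V_n$.}
\medskip

Take a reduced diagram on three blocks of $a,b,c$ ends. Suppose two neighbouring
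ends of one block are joined, or their curves cross. Modulo diagrams with fewer
crossings, the cap or crossing can be put next to the projector, where (B)
removes it. Suppose instead that this never happens. Then no curve returns to
its own block, since the shortest such curve would join neighbours or cross the
curve next to it. Nor do any two curves from one block cross, since neighbouring
ones do not. Any two curves have a block in common, so there is no crossing at
all. There is at most one such diagram, and it exists only under the stated
conditions. Induction on crossings gives (C).

The algebra of our space will be $\A=\bigoplus_{n\ge0}V_n$. Define a {\em step}
$\A\ot V\to\A$ as follows. On $V_n\ot V$ it has an upward component $f_{n+1}$,
into $V_{n+1}$, and a downward component $c_n\cap_n$, into $V_{n-1}$. Let
$\pi_m:V^{\ot m}\to\A$ be the result of $m$ steps starting from $V_0$, and let
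$\pi_{m,k}$ be its component in $V_k$. Call a sequence of morphisms
$F_m:V^{\ot m}\to Y$ {\em spherical} if, for all $i<m$,
$$
F_m\sigma_i=qF_m+(t^{-1}-q)F_{m-2}\cap_i,\qquad F_m\cup_i=\delta F_{m-2}.
\eqno(10)
$$
These are the relations of the quantum sphere [18], continued in its dimension.

\medskip\noindent
(D) {\em The sequence $\pi_m$ is spherical. Every spherical sequence satisfies
$F_m=\sum_kF_k\pi_{m,k}$, also when extra strands stand to the left and right.}
\medskip

For the first assertion it is enough to check (10) for two consecutive steps, on
$V_n\ot V\ot V$. The component in $V_{n+2}$ obeys $F\sigma=qF$, $F\cup=0$ by
(B). So does the component in $V_{n-2}$, once $\sigma$ or $\cup$ is slid around
the two nested caps. For the component $M$ in $V_n$, put $A=f_n\ot\cap$ and
$B=f_n\cap_n(f_n\ot1\ot1)$. Down followed by up gives $c_nB$. By (7) and the
sliding rule, up followed by down gives $\rho(A+[n]B\tau-\lambda_nB)$, where
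$\rho=d_1/d_{n+1}$. Since $c_n-\rho\lambda_n=q\rho[n]$,
$$
M=\rho\big(A+[n]B(\tau+q)\big). \eqno(11)
$$
Now $B\cup=f_n$, $Be=A$ and $(\tau+q)(\sigma-q)=q(1-q)e$. With (4) we obtain
$M(\sigma-q)=(t^{-1}-q)A$ and $M\cup=\delta f_n$, as required.

For the second assertion let $E_m$ be the difference of the two sides. It is
spherical. Also $E_mf_m=0$, because $\pi_{m,m}=f_m$ and, by (C),
$\pi_{m,k}f_m=0$ for $k<m$. This settles $m=0,1$. If $E_{m-2}=0$, then
$E_m\sigma_i=qE_m$ and $E_me_i=0$, whence $E_m=E_mf_m=0$. This proves (D).

Define the multiplication $\mu$ of $\A$ on $V_j\ot V_k$ by restricting
$\pi_{j+k}$. Applying (D) to each group of strands gives
$$
\mu(\pi_a\ot\pi_b)=\pi_{a+b} . \eqno(12)
$$
So $\mu$ is associative, with unit $V_0$. By (C) the algebra $\A$ is
multiplicity free, as the functions on a symmetric space should be.

The invariant integral is $I_m=\pi_{m,0}$. Write $\langle\ ,\ \rangle$ for the
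pairing by nested caps. On $V_j\ot V_k$ the integral vanishes for $j\ne k$. For
$j=k$ the last $k$ steps must all go down, and it equals
$\gamma_k\langle\ ,\ \rangle$. By (D),
$$
I_{a+b}=\sum_k\gamma_k\,\langle\pi_{a,k},\pi_{b,k}\rangle . \eqno(13)
$$
In particular $I_{a+1}=\langle\pi_{a,1},1\rangle=\langle1,\pi_{a,1}\rangle$.
This says that $I_m$ is invariant under cyclic rotation of its legs.

We can now define $Z(G)$ throughout (2). Across each edge of length $n$ draw $n$
parallel strands carrying the box $f_n/\gamma_n$. In each face, attach all
entering strands to a box $I$. Let $Z(G)$ be the value of this closed diagram.
The rotation invariance of $I_m$ and $f_n$ makes it well defined. By (A) it is a
rational function of $q,\ell$ whose denominator is a product of factors $t$,
$[n]$ and $d_n$, with $n\ge1$. It therefore has no pole in (2).

Let us verify the rules. Contracting an edge of length 0 does not alter the
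diagram. A loop of length $n>0$ encloses a morphism $1\to V_n$, which is zero.
The rule for two-sided faces is the value of $I$ on $V_j\ot V_k$. This gives
(R1). Take next an edge of length $k$ between two faces having $a$ and $b$ other
legs. By (13) the two face boxes act as $\gamma_k\pi_{a,k}$ and
$\gamma_k\pi_{b,k}$. Joined by $f_k/\gamma_k$, they form the $k$-th term of
$I_{a+b}$. This gives (R2).

For (R3), bend $f_n/\gamma_n$ into a morphism $K_n:1\to V_n\ot V_n$. By (C) the
$K_n$ are a basis of the invariant two-point functions $1\to\A\ot\A$. These form
an algebra: nest one function inside the other and apply $\mu$ on each side.
Write $K_aK_b=\sum_c\nu^c_{ab}K_c$. By (D), a face box sees adjacent bundles of
strands only through their product in $\A$. An edge ending in a vertex of degree
one thus contributes the scalar $\mu K_n=\dim V_n$, so that $h(n)=\dim V_n$. Two
edges in series act as $K_aK_b$. With (R1) this gives (R3) in degree two, and
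$\Delta(a,b,c)=\nu^c_{ab}h(c)$.

Before treating degree three we find the zsf's. By (C), $\Delta(n,1,k)=0$ unless
$k=n\pm1$. In the triangle $(n,1,n+1)$ each face box is $\gamma_{n+1}$ times the
pairing through $f_{n+1}$. Hence
$$
\Delta(n,1,n+1)=\frac{\gamma_{n+1}^2\,h(n+1)}{\gamma_n\gamma_{n+1}}
=c_{n+1}h(n+1)=b_nh(n),
$$
and with $X=K_1$,
$$
K_nX=c_{n+1}K_{n+1}+b_{n-1}K_{n-1}. \eqno(14)
$$
The two-point functions are therefore the polynomials in $X$. The zsf's
$\varphi(n)=K_n(X)/h(n)$ are the eigenfunctions, with eigenvalue $X-\delta$, of
the radial laplacian
$$
(L\varphi)(n)=b_n\varphi(n+1)+c_n\varphi(n-1)-\delta\varphi(n).
$$
Put $X=d_1t^{-1/2}(z+z^{-1})$. Then (14) becomes Rogers' recursion [19]
$$
(z+z^{-1})(1-tq^n)C_n=(1-q^{n+1})C_{n+1}+(1-t^2q^{n-1})C_{n-1},
$$
with
$$
K_n=t^{-n/2}\,\frac{1-tq^n}{1-t}\,C_n,\qquad
C_n=\sum_{k=0}^n\frac{(t;q)_k(t;q)_{n-k}}{(q;q)_k(q;q)_{n-k}}\,z^{n-2k}.
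\eqno(15)
$$
Here $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$. The $C_n$ are the Rogers--Askey--Ismail
polynomials, that is, the $A_1$ Macdonald polynomials.

Rogers' linearization formula ([19], Section 8.5) says that for
$0\le k\le\min(a,b)$ and $c=a+b-2k$, the coefficient of $C_c$ in $C_aC_b$ is
$$
\frac{1-tq^c}{1-t}\
\frac{(q;q)_c\,(t;q)_{a-k}(t;q)_{b-k}(t;q)_k\,(t^2;q)_{c+k}}
{(t^2;q)_c\,(q;q)_{a-k}(q;q)_{b-k}(q;q)_k\,(tq;q)_{c+k}} .
$$
This is positive throughout (2), including the limit $q=1$. So
$\Delta(a,b,c)\ne0$ for every triple allowed by (C). The box of a triangular
face is then nonzero on $V_a\ot V_b\ot V_c$, and spans
${\rm Hom}(V_a\ot V_b\ot V_c,1)$. A vertex of degree three with its three
triangular faces defines an element of this same space, and hence a multiple of
that box. This completes (R3).

We now go to $q=0$, $t=1/p$, where $[n]=d_n=c_n=1$ for $n\ge1$ and $\delta=p+1$.
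Label the regions of a diagram by vertices of $H_p$, with neighbouring regions
receiving neighbouring vertices. Give a crossing weight 1 if its dotted corners
have different labels and its undotted corners have equal labels. Give it weight
0 otherwise. Summing over the inner regions turns a diagram into an operator on
walks in $H_p$, which commutes with $SL(2,{\bf Q}_p)$. Here $\tau$ keeps the
two-step walks that do not backtrack, while $\sigma$ replaces a backtrack by the
sum of the $p$ other backtracks from the same vertex. It follows that
$$
\cap\cup=p+1,\quad\sigma\cup=p\,\cup,\quad\tau\cup=0,\quad\sigma\tau=0,\quad
\tau-\sigma=1-e .
$$
Both sides of the braid relation vanish. For instance $\sigma_1$ requires the
first and third labels to agree, and $\sigma_2$ changes the third. So (5) holds.

In (7) we now have $R_n=\tau_n$, so $f_n$ projects onto geodesics. Thus $V_n$ is
spanned by the pairs of points at distance $n$. A step either prolongs a geodesic
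or shortens it, so $\pi_m$ sends a walk to its two ends. Hence $\A$ is the
algebra of finitely supported matrices on $H_p$, and $I_m$ gives weight one to
every closed walk. The regions of the diagram of $G$ are the vertices of $G$,
merged along edges of length 0, together with the points in between on the
geodesics. The latter are determined by the former. Our $Z(G)$ is therefore
exactly the count with which we began.

At $q=t=1$, $\ell=(D-1)/2$, with $D\ge2$, we have $\delta=D+1$. Take
$V={\bf C}^{D+1}$ with its standard bilinear form, and let $\sigma=\tau$ be the
flip. Then (5) holds, and $f_n$ projects onto traceless symmetric tensors. Send
$v_1\ot\dots\ot v_m$ to the function $\prod_i(v_i\cdot x)$ on the real sphere
$x\cdot x=D+1$. This sequence is spherical, and it maps $V_n$ isomorphically onto
the harmonics of degree $n$. By (D) and (12), $\A$ is the algebra of polynomial
functions on $S^D$, and $I$ is the normalized integral. The integral pairs $V_n$
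with itself by $\gamma_n\langle\ ,\ \rangle$, so $K_n$ is the kernel in (1).
Our $Z(G)$ is therefore exactly (1). The 2-sphere sits at $\ell=1/2$.

The $c$-function can now be read off the space, for $q<1$. In the language of
(R3), $\nu^m_{nj}$ is the number of points at distance $n$ from a point $o$ and
at distance $j$ from a point $\omega$, where $o$ and $\omega$ are $m$ apart. Send
$\omega$ to infinity with $j=m-n+2k$. The limit $w(n,k)$ is the number of points
in which the sphere of radius $n$ meets a horocycle. This limit exists, for the
matrix $(\nu^m_{nj})_{m,j}$ is the polynomial $K_n$ of the tridiagonal matrix
with entries $b_m,c_m$, and these tend to $b_\infty=d_1/t$, $c_\infty=d_1$. Let
the limiting matrix act on the sequence $(t^{1/2}/z)^j$. Its eigenvalue is $X$,
so
$$
K_n=\sum_{k=0}^nw(n,k)\,(t^{1/2}/z)^{2k-n}. \eqno(16)
$$
This is Harish-Chandra's integral formula. By (15) the numbers $t^kw(n,k)$ are
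bounded, and as $n\to\infty$ they tend to
$(tq;q)_\infty(t;q)_k/((q;q)_\infty(q;q)_k)$. Put $x=z^{-2}$, with $|x|<1$.
Dominated convergence and the $q$-binomial theorem give
$$
{\bf c}(x)=\lim_{n\to\infty}(t^{1/2}/z)^nK_n=\sum_{k\ge0}w(\infty,k)(tx)^k
=\frac{(tq;q)_\infty}{(q;q)_\infty}\,\frac{(tx;q)_\infty}{(x;q)_\infty}.
\eqno(17)
$$
For $0<q<1$, $x=q^{iu}$ and $t=q^l$, this is a constant times the Jost function
$\Gamma_q(iu)/\Gamma_q(iu+l)$ of [2].

Could some other planar space have another $c$-function? Let $Z$ be any planar
space with $h(n)>0$ and with $\Delta(n,1,k)=0$ for $k\ne n\pm1$. Define
$$
b_n=\Delta(n,1,n+1)/h(n),\qquad c_n=\Delta(n,1,n-1)/h(n),\qquad c_0=0 .
$$
The rules give $c_1=1$ and $b_n+c_n=h(1)$, which we call $\delta$. We call $Z$
{\em hyperbolic} if $b_n>1$ and $c_n>0$ for $n\ge1$, and if these numbers have
limits with $c_\infty<b_\infty$. Its $c$-function is defined by (14) and the
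limit in (17), with $t=c_\infty/b_\infty$ and
$X=\sqrt{b_\infty c_\infty}\,(z+z^{-1})$. Our spaces with $q<1$ are hyperbolic,
since $b_n-1=\ell(1-t^2q^{n+1})/(t(1-tq^n))$.

\medskip\noindent
(E) {\em In every hyperbolic planar space, $b_n$ and $c_n$ are given by (3) for
some $-1<q<1$ and $0<t<1$.}
\medskip

The proof adapts the double counting used by Nomura and Curtin for finite graphs
[20], [21]. We must check that planar networks suffice for it. Fix $n\ge1$ and
write $h=h(n)$. Let $W$ be the wheel with hub $o$ and rim $v,y_-,v',y_+$. The rim
edges have length 1, the spokes to $v,v'$ have length $n$, and the spokes to
$y_\pm$ have length $n\pm1$.

Let $T_\pm(j)$ be the value of the tetrahedron $o,v,v',y_\pm$, with $vv'$ of
length $j$. Removing $o$ by (R3) shows that it vanishes unless $j=0$ or 2. By
(R1), $T_-(0)=hc_n$ and $T_+(0)=hb_n$. By (R2) and (R3), the sums over $j$ are
$hc_nb_{n-1}$ and $hb_nc_{n+1}$. Hence $T_\pm(2)=hP_\pm$, where
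$$
P_-=c_n(b_{n-1}-1),\qquad P_+=b_n(c_{n+1}-1).
$$
Summing over the spoke $oy_\pm$, where only the lengths $n\pm1$ contribute, gives
$c_2\Delta(n,n,2)=h(P_-+P_+)$.

Now insert in $W$ the diagonal $vv'$, of length $j$, and remove $y_+$ and $y_-$
by (R3). The resulting value $Z_j$ vanishes for $j\ne0,2$, and satisfies
$Z_j\Delta(n,n,j)=T_+(j)T_-(j)$. Since $Z(W)=Z_0+Z_2$,
$$
\big(Z(W)-hb_nc_n\big)(P_-+P_+)=c_2\,h\,P_-P_+ .
$$

Insert instead the diagonal $y_-y_+$. The tetrahedron $o,y_-,y_+,v$ vanishes
unless this diagonal has length 2. Summing over the diagonal then shows that its
value is $hb_nc_n$. Summing over the spoke $ov$, where only the length $n$
contributes, shows that its value is also $c_2\Delta(n-1,n+1,2)$. So the factor
in (R3) for $v$, and likewise for $v'$, is $c_2$. Therefore $Z(W)=c_2hb_nc_n$,
and comparison of the two counts yields
$$
c_2(b_{n-1}-1)(c_{n+1}-1)=(c_2-1)\big(c_n(b_{n-1}-1)+b_n(c_{n+1}-1)\big).
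\eqno(18)
$$

If $c_2=1$, then $c_n=1$ for all $n\ge1$, which is the case $q=0$. Otherwise (18)
forces $c_{n+1}\ne1$, and reads
$$
\frac{c_n}{c_{n+1}-1}+\frac{b_n}{b_{n-1}-1}=\frac{c_2}{c_2-1}.
$$
As $\delta=b_1+1>2$, we may write the right side as $2+\beta(\delta-2)$. With
$\alpha=1+\beta(\delta-1)$ it equals $2\alpha-\beta\delta$. We claim that
$$
\alpha(c_{n+1}-c_n-1)+\beta c_nb_{n+1}=0 . \eqno(19)
$$
This is clear for $n=0$. Moreover (19) is equivalent to each of the equations
$$
c_n=(c_{n+1}-1)(\alpha-\beta c_n),\qquad b_{n+1}=(b_n-1)(\alpha-\beta b_{n+1}).
$$
The second at $n-1$, combined with (18), gives the first at $n$. So (19) follows
by induction.

Here $\alpha\ne0$, because $c_1b_2\ne0$, and $\beta\ne0$, because $c_n$ is
bounded. Thus $c_{n+1}$ is a fixed M\"obius transform of $c_n$. Its fixed points
solve $\beta c(\delta-c)=\alpha$, so they are $c_\infty$ and $b_\infty$, and are
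nonzero. Consequently $(c_n-c_\infty)/(c_n-b_\infty)=tq^n$, with
$t=c_\infty/b_\infty$ and $q$ real. Convergence gives $|q|<1$. Solving for $c_n$
and using $c_1=1$ gives (3). This proves (E).

We return to the Baxter models, with $0\le q<1$, $0<t<1$ and $2\le N\le\infty$.
Expand the logarithm of the infinite product in Eq.~(6b) of [2]. The first level
$S$-matrix studied there becomes $-x^{1/N}J_N(x)/J_N(1/x)$, with Jost function
$$
J_N(x)=\exp\sum_{k\ge1}\frac{(1-t^k)(1-q^kt^{(N-1)k})}{(1-q^k)(1-t^{Nk})}\,
\frac{x^k}{k}. \eqno(20)
$$
Up to a constant, (17) is $\exp\sum_k(1-t^k)x^k/(k(1-q^k))$. So $J_\infty$ is the
$c$-function of our space $(q,t)$. For $q=0$, $J_N$ is that of the space
$(t^N,t)$. For $q=t$ it is $1/(1-x)$, that of the space $(t,t)$.

There are no other cases. Let $N$ be finite and $0<q\ne t$, and put $r=t^N$,
$\tilde t=qr/t$. By (E), if $J_N$ were the $c$-function of a hyperbolic planar
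space, there would be $q',t'$ with
$$
(1-t^k)(1-\tilde t^{\,k})(1-|q'|^k)=(1-q^k)(1-r^k)(1-t'^{\,k})
$$
for all even $k$. The behaviour of such a product at large $k$ determines its
largest base, which can then be divided out. Hence $\{t,\tilde t,|q'|\}$ and
$\{q,r,t'\}$ agree, with multiplicities. But neither $t$ nor $\tilde t$ equals
$q$ or $r$, and they cannot both be matched with the single entry $t'$.

We have now proved our main result.

\medskip\noindent
{\em Over the whole region (2) there is a family of multiplicity free algebras
$\A$ and of planar spaces $Z$, rational in the parameters and free of poles,
whose zsf's are the $A_1$ Macdonald polynomials. At $q=0$, $t=1/p$, both $\A$ and
$Z$ are those of the tree $H_p$. At $q=1$, $\ell=(D-1)/2$, they are those of the
sphere $S^D$. Every hyperbolic planar space has the radial laplacian of a member
of this family. The first level Jost function of the $Z_N$ Baxter model is, up to
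a constant, the $c$-function of a hyperbolic planar space if and only if
$N=\infty$, or $q=0$, or $q=t$.}
\medskip

The generic member could not have been an ordinary graph. There $c_2$ would count
the common neighbours of two points at distance 2, whereas
$c_2=1+q(1-t)/(1-tq^2)$ lies strictly between 1 and 2 for $0<q<1$. The passage
between compact and non-compact spaces met in [2] also has a plain meaning now.
The label $n$ is a distance on the tree and an angular momentum on the sphere.
The points of the one sit at the vertices of $G$, those of the other in its faces.

For $t=q^{(D-1)/2}$ the relations (10) define the quantum spheres whose zsf's
were found in [5]. The limit $q\to0$ at fixed $\delta$ has relatives in knot
theory. Thistlethwaite [22] expressed extreme coefficients of the Kauffman
polynomial through graph polynomials, and Jaeger [23] realized special values of
that polynomial on finite graphs. The operators $\tau$ on the tree are of the
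Fuss--Catalan type of [24].

Our exclusion of finite $N$ concerns three-point homogeneous spaces. It does not
conflict with the appearance of the finite $N$ scattering in the asymptotics of
Kerov polynomials [25], or in the elliptic Ruijsenaars system [26]. The symmetry
we have used is the category (5), and we have not related it directly to the
Sklyanin algebras. We also make no claim of a Hilbert space structure for generic
parameters, or about non-planar networks. Finally, it remains open whether real
symmetric spaces of higher rank and $p$-adic buildings lie in one family in the
same way.

\bigskip
\centerline{REFERENCES}

\begin{enumerate}
\item I.~G.~Macdonald, S\'em. Lothar. Combin. {\bf 45} (2000) B45a.
\item P.~G.~O.~Freund and A.~V.~Zabrodin, {\em $Z_n$ Baxter Models and Quantum
Symmetric Spaces}, Chicago preprint EFI 92-11 (1992).
\item P.~G.~O.~Freund and A.~V.~Zabrodin, Comm. Math. Phys. {\bf 147} (1992) 277.
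\item M.~Noumi, Adv. Math. {\bf 123} (1996) 16.
\item T.~Sugitani, Compositio Math. {\bf 99} (1995) 249.
\item G.~Letzter, Adv. Math. {\bf 189} (2004) 88.
\item P.~Schl\"osser, arXiv:2606.27901.
\item P.~I.~Etingof and A.~A.~Kirillov Jr., Math. Res. Lett. {\bf 1} (1994) 279.
\item I.~Cherednik, {\em Double Affine Hecke Algebras}, Cambridge Univ. Press,
2005.
\item D.~J.~Binder and S.~Rychkov, arXiv:1911.07895.
\item L.~H.~Kauffman, Trans. Amer. Math. Soc. {\bf 318} (1990) 417.
\item J.~S.~Birman and H.~Wenzl, Trans. Amer. Math. Soc. {\bf 313} (1989) 249;
J.~Murakami, Osaka J. Math. {\bf 24} (1987) 745.
\item B.~Gr\"unbaum, {\em Convex Polytopes}, Interscience, London, 1967,
Section 13.1.
\item Y.~Colin de Verdi\`ere, I.~Gitler and D.~Vertigan, Comment. Math. Helv.
{\bf 71} (1996) 144; E.~B.~Curtis, D.~Ingerman and J.~A.~Morrow, Linear Algebra
Appl. {\bf 283} (1998) 115.
\item Z.~Liu, arXiv:1507.06030.
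\item H.~R.~Morton, {\em A basis for the Birman--Wenzl algebra}, arXiv:1012.3116.
\item I.~Heckenberger and A.~Sch\"uler, Lett. Math. Phys. {\bf 50} (1999) 45.
\item N.~Yu.~Reshetikhin, L.~A.~Takhtajan and L.~D.~Faddeev, Leningrad Math. J.
{\bf 1} (1990) 193.
\item G.~Gasper and M.~Rahman, {\em Basic Hypergeometric Series}, Cambridge Univ.
Press, 1990.
\item K.~Nomura, J. Combin. Theory {\bf B64} (1995) 300.
\item B.~Curtin, Discrete Math. {\bf 187} (1998) 39.
\item M.~B.~Thistlethwaite, Invent. Math. {\bf 93} (1988) 285.
\item F.~Jaeger, Geom. Dedicata {\bf 44} (1992) 23.
\item D.~Bisch and V.~Jones, Invent. Math. {\bf 128} (1997) 89.
\item P.~G.~O.~Freund and A.~V.~Zabrodin, Phys. Lett. {\bf B294} (1992) 347.
\item S.~N.~M.~Ruijsenaars, J. Math. Phys. {\bf 38} (1997) 1069.
\end{enumerate}

\end{document}
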